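# Rapid mixing of the swap chain for hypergraphs with restricted degree sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks with group interactions are modelled by hypergraphs, and their analysis calls for random hypergraphs with prescribed degrees. For graphs, the swap Markov chain is now known to be rapidly mixing on every degree sequence. For $k$-uniform hypergraphs with $k\ge3$, even the existence of a realization is NP-complete to decide, and rigorous samplers have been confined to sparse sequences.

We prove that the swap chain on simple $k$-uniform hypergraphs with $M$ edges and maximum degree $\Delta$ is rapidly mixing whenever $\Delta^k\le c_kM^{k-1}$. Only the constant $c_k$ can be improved, since for a larger constant the existence problem is NP-complete. If a step may rearrange a bounded number of edges, the relaxation time is $O(M)$. This remains true when a small positive fraction of the possible edges is forbidden, and there is a corresponding result for linear hypergraphs and other partial designs.

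In the same range we construct a realization in deterministic polynomial time and count the realizations approximately (FPRAS). We also give a polynomial time sampler for regular hypergraphs of every degree.

## 1. Introduction

A basic task of network theory is to produce a uniformly random network with the degrees of an observed one. Erdős, Kiss, Miklós and Soukup [9] added a set of forbidden edges to the task. They asked how to construct, sample and count the realizations of such a *restricted degree sequence*, with a Markov chain that moves directly among the realizations. They solved the problem for half-regular bipartite graphs avoiding a star and a 1-factor.

For graphs, the main questions of polynomiality were settled in 2026. The swap chain of Kannan, Tetali and Vempala [16] is rapidly mixing on all bipartite degree sequences [10] and on all degree sequences of simple graphs [21]. Arbitrary forbidden edges can be handled through perfect matchings [14, 22]. In this paper we treat hypergraphs, where the reduction to matchings in graphs is unavailable. We obtain rapid mixing under a condition on the maximum degree which is best possible up to a constant factor.

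We do not survey the degree sequence literature. The earlier results that bear on ours are discussed next to our statements.

Section 2 defines the problem and the operations. Section 3 introduces the class of *light* sequences and constructs their realizations. Section 4 describes the Markov chains and states the main results, which are proved in Sections 5–7. Section 8 deals with counting. The Appendix treats the regular sequences that are not light.

## 2. Degree sequences of hypergraphs and their restrictions

Fix $k\ge2$. Let $V$ be a set of $n$ labeled vertices, and let $\mathbf d=(d_v)$ be positive integers with sum $kM$ and maximum $\Delta$. A **realization** of $\mathbf d$ is a set of $M$ distinct $k$-subsets of $V$, called edges, in which each vertex $v$ lies in $d_v$ edges.

A **swap** takes edges $e,f$ and vertices $u\in e\setminus f$, $v\in f\setminus e$. It replaces $e,f$ by $e-u+v$ and $f-v+u$, provided that neither of these is already an edge. For $k\ge3$, swaps do not always connect the realizations; see [1].

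A **restricted degree sequence** is a triple $(\mathbf d,\mathcal F,t)$, where $\mathcal F\subseteq\binom Vk$ and $2\le t\le k$. Its realizations are those realizations of $\mathbf d$ that avoid $\mathcal F$ and in which any two edges share fewer than $t$ vertices. The choice $t=k$ gives simple hypergraphs, and $t=2$ gives linear ones. The problem of [9] is the case $k=2$.

Deza, Levin, Meesum and Onn [7] proved that deciding whether $\mathbf d$ has a realization is NP-complete for each $k\ge3$. Padding shows where the hardness sets in.

**Observation 2.1.** *For $k\ge3$ the problem remains NP-complete on sequences with $\Delta^k\le(2k)^{k-1}M^{k-1}$.*

*Proof.* We may assume that $d_v\le\binom{n-1}{k-1}$ for all $v$. Add $n$ new vertices of degree $\binom{2n-1}{k-1}$, and raise each old degree by $\binom{2n-1}{k-1}-\binom{n-1}{k-1}$. A realization must contain every $k$-set that meets a new vertex, so the answer is unchanged. Now $\Delta\le(2n)^{k-1}$ and $M\ge n\Delta/k$. ∎

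**Configurations.** Place $d_v$ labeled **stubs** over each vertex $v$. A **configuration** is a partition of the $kM$ stubs into $k$-sets, called **blocks**. A $k$-set of stubs is a **chord** if it lies over $k$ distinct vertices that do not form a member of $\mathcal F$. Two disjoint $k$-sets of stubs **clash** if they lie over at least $t$ common vertices.

List all non-chords, and after them all clashing pairs. These are the **constraints**, and their number is $\ell\le(kM)^{2k}$. A set of blocks *violates* a constraint if it contains the non-chord, or both members of the pair. Let $\Omega_i$ be the set of configurations violating none of the first $i$ constraints. Thus
$$\Omega_0\supseteq\Omega_1\supseteq\dots\supseteq\Omega_\ell,$$
and each realization is represented by exactly $\prod_vd_v!$ members of $\Omega_\ell$.

We use integers $j\ge3k$ and $K\ge4j$ that depend only on $k$. They are chosen in Sections 5 and 6. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$ and $j$; dependence on $K$ is shown by a subscript.

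**Definition 2.2.** A **move** replaces $j$ blocks by $j$ new blocks on the same stubs, so that each new block meets each removed block in at most one stub.

Any $j$ blocks admit a move, and the reverse of a move is a move. A new block determines $k$ of the removed blocks. Hence
$$\text{a given $k$-set is created by $O(M^{j-k})$ moves from a given configuration.}\tag{2.1}$$

**The space of all configurations.** Let $\mathbb G_i$ be the graph on $\Omega_i$ whose edges are the moves. The Laplacian of a graph is $Lf(x)=\sum_{y\sim x}(f(x)-f(y))$, and inner products are taken with counting measure. The graph has **gap at least $\gamma$** if $\langle f,Lf\rangle\ge\gamma\|f\|^2$ whenever $\sum_xf(x)=0$.

**Lemma 2.3.** *Let a graph have gap at least $\gamma$. If every vertex of a set $A$ has at most $D$ neighbours outside $A$, then the subgraph induced on $A$ has gap at least $\gamma-D$.*

*Proof.* Extend a function on $A$ with sum zero by the value zero. This increases $\langle f,Lf\rangle$ by at most $D\|f\|^2$. ∎

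## 3. The light restricted degree sequences

**Definition 3.1.** For $0<c<1$, the triple $(\mathbf d,\mathcal F,t)$ is **$c$-light** if
$$\Delta^t\le cM^{t-1}\qquad\text{and}\qquad\sum_{e\in\mathcal F:\,v\in e}\ \prod_{w\in e-v}d_w\le cM^{k-1}\quad\text{for every }v.$$

For a $d$-regular sequence this says that $d\le c(n/k)^{t-1}$, and that each vertex lies in at most $c(n/k)^{k-1}$ forbidden sets. Both bounds are within a constant factor of the largest possible values.

From now on the sequence is $c$-light, and $c$ is small in terms of $k$, $j$ and $K$. Put $\theta=c^{1/k}$. Then
$$1/M\le\Delta/M\le\theta,\qquad\Delta^t/M^{t-1}\le\theta.\tag{3.1}$$
In particular $M$ is large. Also $M\le n^t$, because $M\le n\Delta$.

The next lemma says that a few random blocks can be rearranged almost freely, whatever the current configuration is.

**Lemma 3.2.** *Let $x\in\Omega_i$, let $B\subseteq x$ with $1\le|B|\le j$, and let $|B|\le m\le K$. Extend $B$ to a set $U\subseteq x$ of $m$ blocks uniformly at random, and let $W=\bigcup U$. Call a $k$-set $h\subseteq W$ **blocked** if $(x\setminus U)\cup\{h\}$ violates one of the first $i$ constraints. With probability at least $1/2$, both of the following hold.*

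*(a) Every blocked set has two stubs in one block of $U$, or two stubs in $\bigcup B$.*

*(b) If two $k$-subsets of $W$ form one of the first $i$ constraints, then each has two stubs in $\bigcup B$.*

*Proof.* (a) Fix a stub $\sigma$, and add $k-1$ independent uniform stubs. We bound the probability that the result is a non-chord, or shares $t$ vertices with a block of $x$.

- A vertex is repeated with probability $O(\Delta/M)$.
- The vertices form a member of $\mathcal F$ with probability at most $c$.
- A given $t$ of the $k$ stubs lie over vertices of one block of $x$ with probability at most $\Delta(\Delta/M)^{t-1}$ if $\sigma$ is among them, and at most $M(\Delta/M)^t$ otherwise.

By (3.1), the total is $O(\theta)$.

Now order the blocks of $U\setminus B$, and the stubs in each, at random. A $k$-subset of $W$ that has neither form named in (a) consists of one stub $\sigma$ and of $k-1$ stubs from distinct further blocks of $U\setminus B$. Fix the positions of these stubs and condition on $\sigma$. The other $k-1$ stubs then take any given value with probability at most $(2/kM)^{k-1}$. So the set is blocked with probability $O(\theta)$. There are $O_K(1)$ choices of positions, so (a) fails with probability $O_K(\theta)$.

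(b) If some pair is among the first $i$ constraints, then every block of $x$ is a chord. A block shares a vertex with at most $k\Delta$ others. So with probability $1-O_K(\theta)$, no block of $U\setminus B$ shares a vertex with another block of $U$. In that case, two stubs of $W$ over the same vertex both lie in $\bigcup B$. Since $t\ge2$, this gives (b). ∎

**Theorem 3.3.** *For every $i<\ell$ we have $|\Omega_{i+1}|\ge|\Omega_i|/2$. A member of each $\Omega_i$, and hence a realization, can be found in deterministic polynomial time.*

*Proof.* Let $x\in\Omega_i\setminus\Omega_{i+1}$, and let $g\in x$ be a block of constraint number $i+1$. Apply Lemma 3.2 with $B=\{g\}$ and $m=j$. When (a) and (b) hold, every move that removes $U$ stays in $\Omega_i$. It destroys $g$, so it ends in $\Omega_{i+1}$. Thus $x$ has at least $\frac12\binom{M-1}{j-1}$ neighbours in $\Omega_{i+1}$.

By (2.1), a member of $\Omega_{i+1}$ has $O(M^{j-2})$ neighbours in $\Omega_i\setminus\Omega_{i+1}$. Double counting gives $|\Omega_i\setminus\Omega_{i+1}|\le|\Omega_{i+1}|$.

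For the construction, start with any configuration and impose the constraints one at a time. Whenever the new constraint is violated, search the $O(M^j)$ moves for one that ends in the next set. ∎

## 4. Sampling uniformly the realizations of light sequences

We consider two Markov chains on realizations. Each is lazy: it stays put with probability $1/2$. Otherwise it makes a proposal, and accepts it if the result is a realization.

- The **swap chain** chooses two incidences $(e,u)$ and $(f,v)$ uniformly and independently, and proposes the corresponding swap.
- The **reshuffle chain** chooses $j$ edges uniformly. It pools their $jk$ vertex occurrences and proposes a uniformly random division of these into $j$ groups of size $k$.

Both transition matrices are symmetric, so the uniform distribution is stationary. The mixing time $\tau(\varepsilon)$ is the number of steps needed, from the worst starting state, to come within total variation distance $\varepsilon$ of it.

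Our main results are the following.

**Theorem 4.1.** *For every $k\ge2$ there are constants $c,C>0$ with this property. If $\Delta^k\le cM^{k-1}$, then the swap chain on the realizations of $\mathbf d$ is irreducible, and $\tau(\varepsilon)\le M^C\log(2/\varepsilon)$.*

**Theorem 4.2.** *For every $k\ge2$ there are $j$ and $c>0$ with this property. On every $c$-light restricted degree sequence, the reshuffle chain is irreducible and has spectral gap $\Omega(1/M)$. Hence $\tau(\varepsilon)=O(M^2\log M+M\log(1/\varepsilon))$.*

**Theorem 4.3.** *Fix $k\ge3$. Let $0\le d\le\binom{n-1}{k-1}$ with $k\mid nd$, and let $e^{-n}\le\varepsilon<1$. A $d$-regular simple $k$-uniform hypergraph on $n$ vertices can be sampled within total variation distance $\varepsilon$ of uniform in time polynomial in $n$ and $1/\varepsilon$.*

For graphs, the range of Theorem 4.1 is the one reached by Cooper, Dyer and Greenhill [6] and Greenhill and Sfragara [12], apart from the constant and the dense regular case. Tikhomirov and Youssef [23] proved a linear relaxation time for sparse regular bipartite graphs.

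For hypergraphs, chains of this kind are used in practice [5], but we know of no earlier mixing theorem in a comparable range. The closest result is the rejection sampler of Dyer, Greenhill, Kleer, Ross and Stougie [8]. On regular sequences it reaches degrees of order about $n^{k/2-1}$, whereas Theorem 4.1 reaches order $n^{k-1}$. Kryven, Versendaal and de Vries [18] give an asymptotically uniform sampler for sparse sequences with forbidden edges.

By Observation 2.1, for $k\ge3$ no polynomial sampler covers the range of Theorem 4.1 with $c=(2k)^{k-1}$, unless $\mathrm{RP}=\mathrm{NP}$. Our constant $c$ is small and is not optimized. Theorem 4.3 uses a different algorithm at middle densities, and we do not prove that the swap chain is rapidly mixing there.

**The method.** The symmetric difference of two hypergraphs need not split into alternating circuits, so the canonical paths of [9, 16] are unavailable. Instead we compare $L^2$ with the squares of Laplacians that act on only $K$ blocks. This type of argument goes back to Knabe [17] and Caputo [3], and Fu, Qin and Wang [10] use a related reduction to three rows of a matrix. The treatment of disjoint moves follows Boudou, Caputo, Dai Pra and Posta [2].

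There are two difficulties. First, the subsystems on $K$ blocks are themselves obstructed. Section 5 bounds their gap uniformly, by an induction in the style of Carlen, Carvalho and Loss [4]. Second, squaring controls only the nonzero eigenvalues. Section 6 obtains irreducibility by imposing the constraints one at a time.

## 5. The spectral gap of local systems

A **local system of size $m$** consists of

- a set $W$ of $km$ stubs;
- a graph $\Gamma$ on $W$ with maximum degree at most $k-1$;
- a family $\mathcal B$ of $k$-subsets of $W$, each of which contains an edge of $\Gamma$.

Let $\Phi$ be the set of partitions of $W$ into $k$-sets that use no member of $\mathcal B$. Deleting $k$ stubs leaves a local system of size $m-1$. In the next two lemmas, $m$ is large and all constants depend on $k$ alone.

For $X\subseteq W$ of size divisible by $k$, let $q(X)$ be the probability that a uniform partition of $W\setminus X$ into $k$-sets avoids $\mathcal B$.

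**Lemma 5.1.** *Let $g,h\subseteq W$ be disjoint $k$-sets. Then $q(\emptyset)=\Omega(1)$, and both $q(g)-q(\emptyset)$ and $q(g\cup h)-q(g)$ are $O(1/m)$. If no edge of $\Gamma$ joins $g$ to $h$, then*
$$q(\emptyset)-q(g)-q(h)+q(g\cup h)=O(1/m^2).$$

*Proof.* We have $|\mathcal B|\le b$, where $b$ is a constant multiple of $m^{k-1}$. A stub lies in $O(m^{k-2})$ members of $\mathcal B$. Two stubs that are not adjacent in $\Gamma$ lie together in $O(m^{k-3})$ members.

An *$r$-packing* is a set of $r$ disjoint members of $\mathcal B$. The bounds above give the following counts.

- There are at most $b^r/r!$ such packings.
- Of these, $O(r/m)\,b^r/r!$ meet $g$.
- If $g$ and $h$ are not joined in $\Gamma$, then $O(r^2/m^2)\,b^r/r!$ meet both.

Put $\beta(l)=\binom{kl-1}{k-1}$. A uniform partition into $l$ blocks contains a given $r$-packing with probability $p_r(l)=\prod_{s<r}\beta(l-s)^{-1}$. By inclusion–exclusion,
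$$q(X)=\sum_{r\ge0}(-1)^r\,p_r(m-|X|/k)\cdot\#\{r\text{-packings avoiding }X\}.$$
We have $\beta(l)\ge l^{k-1}$ and $l(l-1)\cdots(l-r+1)\ge(l/e)^r$. So for $|X|\le2k$, the $r$th term has absolute value at most $C^r/r!$ for a constant $C$. The terms with $r>\sqrt m$ therefore contribute $O(m^{-2})$, and we may assume that $r\le\sqrt m$.

The number of $r$-packings is $|\mathcal B|^r/r!+O(r^2/m)\,b^r/r!$, and $p_r(m)=\beta(m)^{-r}(1+O(r^2/m))$. Hence
$$q(\emptyset)=e^{-|\mathcal B|/\beta(m)}+O(1/m)=\Omega(1).$$

Next put $u=p_r(m-1)/p_r(m)=\beta(m)/\beta(m-r)$. Then
$$u=1+O(r/m),\qquad p_r(m-2)/p_r(m)=u^2\bigl(1+O(r/m^2)\bigr).$$
Let $I_g$ indicate that a packing avoids $g$. Up to sign, the $r$th term of $q(\emptyset)-q(g)$ is $p_r(m)\sum(1-uI_g)$, where the sum is over $r$-packings. The factor $1-uI_g$ is $O(r/m)$ if the packing avoids $g$, and is $1$ otherwise. So this term is $O(r/m)\,C^r/r!$. Summing over $r$ proves the first difference bound. The second follows by applying it to $W\setminus g$.

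Up to sign and an error $O(r/m^2)\,C^r/r!$, the $r$th term of the last expression in the lemma is
$$p_r(m)\sum(1-uI_g)(1-uI_h).$$
Separate the packings according to whether they meet neither, one or both of $g$ and $h$. Each class contributes $O(r^2/m^2)\,C^r/r!$. Sum over $r$. ∎

**Lemma 5.2.** *Let $y\in\Phi$ be uniform, and let $(g,h)$ be a uniform ordered pair of distinct blocks of $y$. There is a constant $A>0$ such that every function $\varphi$ with $\mathbb E\varphi(g)=0$ satisfies*
$$\mathbb E[\varphi(g)\varphi(h)]\le Am^{-2}\,\mathbb E\varphi(g)^2.$$

*Proof.* Let $N=\binom{km}k$ and $N'=\binom{km-k}k$. A set $g\notin\mathcal B$ has probability $q(g)/(q(\emptyset)N)$. A disjoint pair $g,h\notin\mathcal B$ has probability $q(g\cup h)/(q(\emptyset)NN')$.

Put $\psi(g)=\varphi(g)q(g)/q(\emptyset)$ for $g\notin\mathcal B$, and $\psi=0$ on $\mathcal B$. Then $\sum\psi=0$ and $N^{-1}\sum\psi^2=O(\mathbb E\varphi(g)^2)$. Moreover,
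$$\mathbb E[\varphi(g)\varphi(h)]=\frac1{NN'}\sum_{g\cap h=\emptyset}\psi(g)\psi(h)\rho(g,h),\qquad\rho(g,h)=\frac{q(g\cup h)q(\emptyset)}{q(g)q(h)}.$$

By Lemma 5.1, $\rho=1+O(1/m)$ always, and $\rho=1+O(1/m^2)$ unless $\Gamma$ joins $g$ to $h$. For a fixed $g$, only $O(N'/m)$ sets $h$ are joined to it. So the symmetric matrix $|\rho-1|$ has row sums $O(N'/m^2)$. Replacing $\rho$ by $1$ therefore changes the sum by $O(N'/m^2)\sum\psi^2$.

What remains is the quadratic form of the Kneser graph. Its eigenvalues are $(-1)^s\binom{km-k-s}{k-s}$ for $0\le s\le k$, and $s=0$ belongs to the constant functions [11, §9.4]. Since $\sum\psi=0$, the form is at most $\binom{km-k-2}{k-2}\sum\psi^2=O(N'/m^2)\sum\psi^2$. ∎

We now fix $j\ge\max(3k,2A)$, so large that both lemmas hold for all $m>j$.

**Theorem 5.3.** *There is $\kappa=\kappa(k)>0$ such that, in every local system of size $m\ge j$, the graph of moves on $\Phi$ has gap at least $\kappa m^{j-1}$.*

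*Proof.* Let $y\in\Phi$ be uniform, let $B$ be a uniform set of $j$ blocks of $y$, and put
$$\mathcal V(f)=\mathbb E\operatorname{Var}(f\mid y\setminus B).$$
Let $C_m$ be the least constant such that $\operatorname{Var}f\le C_m\mathcal V(f)$ in all local systems of size $m$. Clearly $C_j\le1$.

Suppose that $m>j$ and $\mathbb Ef=0$. Let $g$ be a uniform block of $y$, and put $\varphi(g)=\mathbb E[f\mid g]$. By Lemma 5.2,
$$\mathbb E\Bigl(\frac1m\sum_{h\in y}\varphi(h)\Bigr)^2\le\Bigl(\frac1m+\frac A{m^2}\Bigr)\mathbb E\varphi(g)^2.$$
Since $\mathbb E\varphi(g)^2=\mathbb E\bigl[f\cdot\frac1m\sum_{h\in y}\varphi(h)\bigr]$, the Cauchy–Schwarz inequality gives
$$\mathbb E\varphi(g)^2\le(1/m+A/m^2)\operatorname{Var}f.$$

Given $g$, the rest of $y$ is uniform in a local system of size $m-1$. Also, choosing $B$ uniformly in $y\setminus\{g\}$ makes it uniform in $y$. Hence
$$\Bigl(1-\frac1m-\frac A{m^2}\Bigr)\operatorname{Var}f\le\mathbb E\operatorname{Var}(f\mid g)\le C_{m-1}\mathcal V(f).$$
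It follows that
$$C_m\le\frac mj\prod_{l>j}\Bigl(1-\frac A{l(l-1)}\Bigr)^{-1}=O(m).$$

It remains to compare $\mathcal V$ with the Laplacian. We first show that a local system of size $j$ is connected by moves. Given two of its partitions, add to $\Gamma$ every pair of stubs that lies in a block of either one. The resulting graph has maximum degree at most $3(k-1)<j$. By the Hajnal–Szemerédi theorem [13], a graph of maximum degree less than $j$ has a proper $j$-colouring whose class sizes differ by at most one. Here all classes have size $k$. They form a partition that avoids $\mathcal B$ and is one move away from both given partitions.

A connected graph of bounded order has gap $\Omega(1)$. Each move belongs to exactly one of the systems obtained by fixing $y\setminus B$. Therefore
$$|\Phi|\binom mj\mathcal V(f)=O(\langle f,Lf\rangle).$$
Together with $C_m=O(m)$, this proves the theorem. ∎

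## 6. The analysis of the whole space

Fix $i$, and let $L$ be the Laplacian of $\mathbb G_i$. For a set $z$ of $M-K$ disjoint blocks, let $\Phi_z=\{y\in\Omega_i:z\subseteq y\}$, and let $L_z$ be the Laplacian of the subgraph induced on $\Phi_z$. Call $z$ **good** if this subgraph has gap at least $\frac12\kappa K^{j-1}$.

**Lemma 6.1.** *Let $K$ be large in terms of $k$. Let $x\in\Omega_i$, and let $B$ be a set of $j$ blocks of $x$. Then $x\setminus U$ is good for at least half of the $K$-sets $U$ with $B\subseteq U\subseteq x$.*

*Proof.* Suppose that $U$ satisfies (a) and (b) of Lemma 3.2. Let $\Gamma$ join the stubs that share a block of $U$, and let $\mathcal B$ consist of the blocked sets that contain an edge of $\Gamma$. This is a local system of size $K$. Its set $\Phi$ of partitions contains $\Phi_{x\setminus U}$, once we omit the common blocks $x\setminus U$.

By (a) and (b), a move from $\Phi_{x\setminus U}$ to the rest of $\Phi$ must create a block with two stubs in $\bigcup B$. These two stubs come from different removed blocks. There are $O(1)$ such pairs of stubs, so there are $O(K^{j-2})$ such moves from any given partition. By Theorem 5.3 and Lemma 2.3, the gap is at least $\kappa K^{j-1}-O(K^{j-2})$. ∎

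**Lemma 6.2.** *If $K$ is large in terms of $k$, and then $c$ is small enough, every nonzero eigenvalue of $L$ is at least $\kappa M^{j-1}/8$.*

*Proof.* For a move $s$ of $\mathbb G_i$ from $x$ to $sx$, let $B_s$ be the set of removed blocks, and put $\nabla_s=f(sx)-f(x)$. Write
$$E=\langle f,Lf\rangle=\frac12\sum_x\sum_s\nabla_s^2,\qquad T_r=\sum_x\ \sum_{s,s':\,|B_s\cap B_{s'}|=r}\nabla_s\nabla_{s'}.$$
Then $\|Lf\|^2=\sum_{r=0}^jT_r$. For a given $s$ there are $O(M^{j-r})$ moves $s'$ with $|B_s\cap B_{s'}|=r$. Since $2|\nabla_s\nabla_{s'}|\le\nabla_s^2+\nabla_{s'}^2$, we get
$$|T_r|=O(M^{j-r})E.\tag{6.1}$$

*Disjoint moves.* Call two moves from $x$ with $B_s\cap B_{s'}=\emptyset$ *compatible* if performing both gives a member of $\Omega_i$. The four configurations then form a square in $\mathbb G_i$, and at each corner the two sides are compatible disjoint moves. The products at the four corners add up to
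$$\bigl(f(x)-f(sx)-f(s'x)+f(ss'x)\bigr)^2\ge0.$$

If two disjoint moves of $\mathbb G_i$ are not compatible, then a new block of $s'$ clashes with a new block of $s$. For a given $s$, the number of $k$-sets that clash with one of its new blocks is $O(\Delta^tM^{k-t})=O(\theta M^{k-1})$. By (2.1), there are $O(\theta M^{j-1})$ such moves $s'$. Therefore
$$T_0\ge-O(\theta M^{j-1})E.\tag{6.2}$$

*Comparison with the subsystems.* If $|B_s\cap B_{s'}|=r$, then $B_s\cup B_{s'}$ lies in $a_r=\binom{M-2j+r}{K-2j+r}$ of the $K$-subsets of $x$. Hence $\sum_z\|L_zf\|^2=\sum_ra_rT_r$. Putting $w_r=a_r/a_1$, we obtain
$$\|Lf\|^2=\frac1{a_1}\sum_z\|L_zf\|^2+(1-w_0)T_0-\sum_{r=2}^j(w_r-1)T_r.\tag{6.3}$$
Here $0\le w_0\le1$. For $r\ge2$,
$$w_r=\prod_{l=2}^r\frac{M-2j+l}{K-2j+l},\qquad\text{so}\qquad(M/K)^{r-1}\le w_r\le(2M/K)^{r-1}.$$
By (6.1), the last sum in (6.3) is $O(M^{j-1}/K)E$ in absolute value.

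For good $z$ we have $\|L_zf\|^2\ge\frac12\kappa K^{j-1}\langle f,L_zf\rangle$. By Lemma 6.1, every move belongs to at least $a_j/2$ good subsystems. So the first term on the right of (6.3) is at least
$$\tfrac14\kappa K^{j-1}w_jE\ge\tfrac14\kappa M^{j-1}E.$$
With (6.2), this gives
$$\|Lf\|^2\ge\bigl(\kappa/4-O(1/K)-O(\theta)\bigr)M^{j-1}\langle f,Lf\rangle.$$
Choose $K$, and then $c$, so that the bracket is at least $\kappa/8$. Apply the inequality to an eigenfunction. ∎

*Proof of Theorem 4.2.* We show by induction that every $\mathbb G_i$ has gap at least $\gamma=\kappa M^{j-1}/8$. For $i=0$ this follows from Theorem 5.3 with $\mathcal B=\emptyset$.

Suppose that it holds for $i$. By (2.1) and Lemma 2.3, the graph $\mathbb G_{i+1}$ has gap at least $\gamma-O(M^{j-2})$, which is positive. So $\mathbb G_{i+1}$ is connected. Lemma 6.2 now restores the bound $\gamma$.

Run the reshuffle chain on the configurations of $\Omega_i$. It performs each move with probability $\Omega(M^{-j})$, so its spectral gap is $\Omega(1/M)$. For $i=\ell$ it projects onto the chain on realizations, and projection does not decrease the gap.

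A lazy symmetric chain on a set $\Omega$ with spectral gap $\gamma'$ has $\tau(\varepsilon)\le\lceil\gamma'^{-1}\log(|\Omega|/\varepsilon)\rceil$. Since $|\Omega_i|\le(kM)!$, the theorem follows. ∎

## 7. The construction of swap sequences for a reshuffle

In this section $\mathcal F=\emptyset$ and $t=k$.

**Lemma 7.1.** *Let $c$ be small enough, and let $G,G'$ be realizations with $|G\setminus G'|\le j$. Then at most $3jk$ swaps transform $G$ into $G'$.*

*Proof.* The hypergraphs $G\setminus G'$ and $G'\setminus G$ have the same degrees. So there are vertices $u_\alpha$, indexed by a set $I$ with $|I|\le jk$, and two partitions $\mathcal P,\mathcal P'$ of $I$ into $k$-sets, with the following property. The sets $\{u_\alpha:\alpha\in P\}$ are the edges of $G\setminus G'$ for $P\in\mathcal P$, and the edges of $G'\setminus G$ for $P\in\mathcal P'$.

We seek an auxiliary edge $T_\alpha+w_\alpha\in G$ for each $\alpha\in I$, such that

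(i) these edges are pairwise disjoint and contain none of the vertices $u_\beta$;

(ii) $T_\alpha+u_\alpha\notin G$ for every $\alpha$;

(iii) no $k$ of the vertices $w_\alpha$ form an edge of $G$.

Choose the incidences $(T_\alpha+w_\alpha,w_\alpha)$ uniformly and independently. By (3.1), the probability that (i) or (iii) fails is $O(\theta)$.

For (ii), fix a vertex $u$. There are $d_u$ sets $T$ with $T+u\in G$. The Loomis–Whitney inequality [19] says that a finite set $X$ of $k$-tuples satisfies $|X|^{k-1}\le\prod_i|X_i|$, where $X_i$ is the projection omitting coordinate $i$. It follows that at most $d_u^{k/(k-1)}\le c^{1/(k-1)}M$ of the $k$-sets have all their $(k-1)$-subsets among these sets $T$. So each $\alpha$ satisfies (ii) with probability at least $1/(2k)$. Thus (ii) has probability at least $(2k)^{-jk}$, and for small $c$ a suitable choice exists. By (i), the same conditions hold with $G'$ in place of $G$.

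Take $P\in\mathcal P$ and write it as $\{1,\dots,k\}$. For $0\le r\le k$, put
$$e_r=\{w_1,\dots,w_r,u_{r+1},\dots,u_k\}.$$
Then $e_0$ is an edge and $e_k$ is not. Slide the last present edge of this sequence forward, one position at a time, until it reaches $e_k$. Slide the preceding present edge forward into the position just vacated, and continue in this way. Every step enters an empty position, and each step $e_{r-1}\to e_r$ is made exactly once. The net effect is to replace $e_0$ by $e_k$.

Pair the step $e_{r-1}\to e_r$ with the replacement $T_r+w_r\to T_r+u_r$. By (i) and (ii), each such pair is a valid swap.

Do this for every $P\in\mathcal P$. Do the same to $G'$ with $\mathcal P'$. Each side takes at most $jk$ swaps. The two resulting hypergraphs differ only in how the distinct vertices $w_\alpha$ are grouped into edges. By (iii), at most $jk$ further swaps turn one grouping into the other. ∎

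*Proof of Theorem 4.1.* Replace each transition of the reshuffle chain by a path from Lemma 7.1. A realization admits at most $(kM)^2$ swaps. So a given swap lies on $M^{O(1)}$ of these paths, and its probability is at least $1/(2(kM)^2)$.

By the Cauchy–Schwarz inequality along the paths, the Dirichlet form of the reshuffle chain is at most $M^{O(1)}$ times that of the swap chain. By Theorem 4.2, the swap chain has spectral gap at least $M^{-O(1)}$. ∎

## 8. The counting problem

A *fully polynomial randomized approximation scheme* (FPRAS) estimates a number within a factor $1\pm\varepsilon$, with probability at least $3/4$, in time polynomial in the input size and $1/\varepsilon$.

The usual passage from sampling to counting [15] fixes edges one at a time. This may destroy lightness, so we use the list of constraints instead.

**Theorem 8.1.** *For fixed $k$ and the constant $c$ of Theorem 4.2, there is an FPRAS for the number of realizations of a $c$-light restricted degree sequence.*

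*Proof.* The number of realizations is
$$\frac{|\Omega_\ell|}{\prod_vd_v!}=\frac{(kM)!}{M!\,(k!)^M\prod_vd_v!}\ \prod_{i<\ell}\frac{|\Omega_{i+1}|}{|\Omega_i|}.$$
By Theorem 3.3, every ratio lies in $[1/2,1]$, and a starting state is available in every $\Omega_i$. Section 6 provides a polynomial time almost uniform sampler on every $\Omega_i$. Estimate each ratio within a factor $1\pm\varepsilon/(4\ell)$, with failure probability at most $1/(4\ell)$. By Hoeffding's inequality, polynomially many samples suffice. ∎

For $k=2$, the matching algorithms [14, 22] already count the realizations for arbitrary $\mathcal F$. For $k\ge3$, Observation 2.1 excludes such a general result unless $\mathrm{RP}=\mathrm{NP}$.

## Appendix: regular hypergraphs of middle density

We prove Theorem 4.3. The method, switching followed by rejection, is in the tradition of McKay and Wormald [20].

Put $D=\binom{n-1}{k-1}$, $N=\binom nk$ and $p=d/D$, so that $M=pN$. We may assume that $n$ is large and, by complementation, that $p\le1/2$. Theorems 3.3 and 4.2 cover all $p$ below a positive constant, so we also assume that $p=\Omega(1)$. Since $k\ge3$, we have $\sqrt D=\Omega(n)$.

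For distinct vertices $u,v$, let $f_{uv}(G)$ count the $(k-1)$-sets $T\subseteq V\setminus\{u,v\}$ with $T+u\in G$ and $T+v\notin G$. Then $f_{uv}-f_{vu}=\deg u-\deg v$. Put
$$\bar f=p(1-p)\binom{n-2}{k-1}=\Theta(D),\qquad\operatorname{dev}(G)=\max_{u\ne v}\frac{|f_{uv}(G)-\bar f|}{\sqrt D}.$$

Let $G_0$ be uniform among all hypergraphs with $M$ edges. This is the binomial random hypergraph conditioned on an event of probability at least $1/(N+1)$. So Hoeffding's inequality gives
$$\Pr(\operatorname{dev}(G_0)>\mu)\le2n^2(N+1)e^{-2\mu^2}.\tag{A.1}$$

**The forward process.** Let $\delta_v=\deg_{G_0}v-d$. While the hypergraph is not regular, take the first vertex $u$ of degree above $d$ and the first vertex $v$ of degree below $d$. Choose one of the $f_{uv}$ sets $T$ uniformly, and replace $T+u$ by $T+v$. The sequence of pairs $(u,v)$ depends only on $\delta$.

Before step $i$, put $f_i=f_{uv}$ and $a_i=\deg u-\deg v-1$. After the step, $f_{vu}$ equals $g_i=f_i-a_i$. The step lowers $\sum_v(\deg v-d)^2$ by $2a_i$, so $\sum_ia_i=\|\delta\|_2^2/2$.

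**The backward process.** Given a regular $G$ and a vector $\delta$, undo this sequence of pairs, choosing uniformly at each step and failing if there is no choice.

A trajectory $\xi$ has forward probability $P(\xi)=\binom NM^{-1}\prod f_i^{-1}$ and backward probability $Q_{G,\delta}(\xi)=\prod g_i^{-1}$. Define
$$\omega(\xi)=e^{-\|\delta\|_2^2/2\bar f}\prod_i\frac{f_i}{g_i}.$$
Then
$$\binom NMP(\xi)\,\omega(\xi)=e^{-\|\delta\|_2^2/2\bar f}\,Q_{G,\delta}(\xi).\tag{A.2}$$

Let $\lambda=C_0\sqrt{\log(n/\varepsilon)}=O(\sqrt n)$, where $C_0$ is a large constant. Let $\mathcal D$ be the set of integer vectors with sum zero, $\|\delta\|_2^2\le4nD$ and $\|\delta\|_\infty\le\lambda\sqrt D$. Call a trajectory **$\mu$-even** if $\delta\in\mathcal D$ and $\operatorname{dev}\le\mu$ throughout. Fix a constant $\eta>0$ with $\eta D\le\bar f/2$. We need two estimates, whose constants $C_1,C_2\ge1$ do not depend on $C_0$.

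*The weight.* Let $\lambda\le\mu\le\eta\sqrt D$. On a $\mu$-even trajectory we have $a_i\le2\lambda\sqrt D$, and so
$$\log(f_i/g_i)=a_i/\bar f+O(a_i\mu D^{-3/2}).$$
Summing over $i$ gives
$$|\log\omega|=O(\mu n/\sqrt D)\le C_1\mu.\tag{A.3}$$

*The drift.* Start either process with $\delta\in\mathcal D$ and $\operatorname{dev}\le\eta\sqrt D/2$. We claim that with probability at least $1-\varepsilon/4$, the process does not fail and no $f_{uv}$ changes by more than $C_2\lambda\sqrt D$.

There are at most $n\sqrt D$ steps. A vertex belongs to the pair of at most $\lambda\sqrt D$ of them. As long as $\operatorname{dev}\le\eta\sqrt D$, it belongs to the chosen set $T$ with conditional probability $O(1/n)$. By Chernoff's bound, with probability at least $1-ne^{-\lambda\sqrt D}\ge1-\varepsilon/4$, every vertex is involved in $O(\lambda\sqrt D)$ steps up to the time this condition first fails. A step changes $f_{uv}$ by at most 2, and only if it involves $u$ or $v$. So on this event the condition never fails, and the claim holds.

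**The algorithm.** Put $\mu_0=4C_2\lambda$. Run the forward process. If the trajectory is $\mu_0$-even, output its final hypergraph with probability $\omega e^{-C_1\mu_0}$. In all other cases, start again.

We have $\mathbb E\|\delta\|_2^2\le nD$. By Markov's inequality, Hoeffding's inequality for the degrees, (A.1) and the drift estimate, a forward trajectory is $\mu_0$-even with probability at least $1/3$. By (A.3), each attempt succeeds with probability $e^{-O(\lambda)}$. So polynomially many attempts suffice, except with probability $\varepsilon/4$.

Let $Z=\sum_{\delta\in\mathcal D}e^{-\|\delta\|_2^2/2\bar f}$. By (A.2), the probability of outputting $G$ is proportional to
$$\frac1Z\sum_{\delta\in\mathcal D}e^{-\|\delta\|_2^2/2\bar f}\,Q_{G,\delta}(\mu_0\text{-even}).$$
This quantity is at most 1. By the drift estimate, it is at least $1-\varepsilon/4$ when $\operatorname{dev}(G)\le\mu_0/2$. It remains to show that at most an $\varepsilon/4$ fraction of the regular hypergraphs have $\operatorname{dev}>\mu_0/2$.

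Let $R$ be the number of regular hypergraphs. Summing (A.2) over the $\mu_0$-even trajectories gives
$$RZ\ge\tfrac13\binom NMe^{-C_1\mu_0}.\tag{A.4}$$

For $\mu_0/2\le\mu\le\eta\sqrt D/4$, let $R_\mu$ count the regular hypergraphs with $\mu<\operatorname{dev}\le2\mu$. From such a hypergraph, with probability at least $1/2$, the backward process is $3\mu$-even and ends with $\operatorname{dev}>\mu/2$. By (A.1)–(A.3),
$$\tfrac12R_\mu Z\le\binom NMe^{3C_1\mu}\cdot2n^2(N+1)e^{-\mu^2/2}.$$
With (A.4), this gives $R_\mu/R\le12n^2(N+1)e^{5C_1\mu-\mu^2/2}$. For large $C_0$, the sum of these bounds over $\mu=2^s\mu_0/2$, $s\ge0$, is at most $\varepsilon/8$.

Finally, by (A.1), at most $\binom NMe^{-\Omega(D)}$ hypergraphs have $\operatorname{dev}>\eta\sqrt D/4$. Since $Z\le e^{O(n\log n)}$ and $D=\Omega(n^2)$, (A.4) shows that this is at most $\varepsilon R/8$. Theorem 4.3 follows. ∎
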